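\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}_s}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Breaking of small waves]{Breaking of arbitrarily small periodic waves for the generalized Fornberg-Whitham equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider scalar conservation laws perturbed by a Bessel dispersion of any order $s>1$, on an explicit sequence of tori. Under a non-degeneracy condition on the flux, constant states have perturbations which are arbitrarily small in any prescribed Sobolev norm and break in finite time. In particular the generalized Fornberg-Whitham equation, with any power nonlinearity, exhibits wave breaking from arbitrarily small smooth data. The shortest lifespan of perturbations of size $\varepsilon$ is $\varepsilon^{-2}$ up to a logarithm. We also show that on the line, for the quadratic nonlinearity, the energy of weak entropy solutions travels at a speed bounded independently of the data.
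\end{abstract}
\maketitle

\section{Introduction}

A weak dispersion does not stop a steep wave from breaking. Gentle waves are another matter. For them the dispersion dominates the nonlinearity, and one may hope that they stay smooth forever. This paper studies that question for the generalized Fornberg-Whitham equation
\begin{equation}\label{gfw}
\partial_tu+u^p\partial_xu-\K\partial_xu=0,\qquad u(0,x)=u_0(x),\qquad p=1,2,\dots,
\end{equation}
where $\K=(1-\partial_x^2)^{-s/2}=G_s*$ is the Bessel potential, and more generally for
\begin{equation}\label{gen}
\partial_tu+\partial_xf(u)-\K\partial_xu=0,\qquad f\in C^\infty(\R).
\end{equation}
When $p=1$, replacing $u(t,x)$ by $-u(t,-x)$ turns \eqref{gfw} into
\begin{equation}\label{fw}
\partial_tu+u\partial_xu+\K\partial_xu=0.
\end{equation}
For $s=2$ the kernel is $\frac12e^{-|x|}$, and \eqref{fw} is the Fornberg-Whitham, or Burgers-Poisson, equation \cite{W,FW}. See \cite{Ho} for a survey.

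A smooth solution \emph{breaks} at time $T<\infty$ if it is bounded for $t\in[0,T)$ while
\[
\|\partial_xu(t)\|_{L^\infty}\to\infty\quad\text{as }t\to T^-.
\]
Wave breaking for Whitham-type equations was established in \cite{Se,CE,Hu,SW1,OP}, and for \eqref{gfw} by Saut, Sun, Wang and Zhang \cite{SSWZ}. Later criteria and refinements can be found in \cite{BNR,CYY,Le,SW3}. To our knowledge, the known criteria for \eqref{gfw} all exclude a neighbourhood of zero in a high Sobolev space.

In the opposite direction, small localized solutions of the cubic fractional KdV equation of order between $-1$ and $0$ are global \cite{SW2}. So are small solutions of the reduced Ostrovsky equation \cite{GP}, which is the short wave limit of the Fornberg-Whitham equation. The paper \cite{SSWZ} ends by asking whether small smooth solutions are also global for the Bessel dispersion, with a cubic or a quadratic nonlinearity.

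We show that for periodic waves the answer is no, for every $s>1$ and every $p$. The period is fixed, in an explicit sequence, before the size and the regularity of the data are prescribed.

The mechanism is a resonance between waves and characteristics. For $s>1$ the linear frequency is not monotone, so two different wave numbers can have the same frequency. Two such waves of amplitude $\delta$ give the characteristics a steady, non-uniform drift of size $\delta^2$. A narrow ripple placed at an attracting point of this drift is amplified exponentially, and it is too narrow to feel the dispersion. Eventually it makes two characteristics cross.

The idea that a few resonant modes can generate a transport operator which sends energy to high frequencies is due, in a quasilinear setting, to Maspero and Murgante \cite{MM}. They treated a fractional Schr\"odinger equation, and Langella, Maspero, Murgante and Terracina \cite{LMMT} treated water waves with constant vorticity. These are the works closest to ours. They obtain a large but finite growth of Sobolev norms. To reach a singularity we have to follow the ripple through its nonlinear stage, and to make sure that it does not destroy the two waves which feed it. The key is Proposition \ref{prop:stab}: no small perturbation of the two waves grows in $L^2$ faster than the ripple grows in height.

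We also address a second question of \cite{SSWZ}, the extension of the decay results of Kwak and Mu\~noz \cite{KM} outside a cone. For \eqref{fw} on the line we prove such a result for data of any size, beyond wave breaking.

\medskip
\noindent{\bf Notations.}
Throughout, $s>1$ and $\T_L=\R/L\Z$. We set
\[
m(\xi)=(1+\xi^2)^{-s/2},\qquad \omega(\xi)=\xi m(\xi),
\]
so that $\K\partial_x$ has symbol $\ii\omega$. The norm and inner product of $L^2(\T_L)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Constants $C$, and those implicit in $O(\cdot)$, never depend on time or on the small parameters $\varepsilon$ and $\delta$.

\section{Main results}

Let $j\geq1$ be an integer. As $\kappa$ runs over $(0,\infty)$, the ratio $\omega((j+1)\kappa)/\omega(j\kappa)$ decreases strictly from $1+1/j$ to $(1+1/j)^{1-s}$. So there is a unique $\kappa_j>0$ with
\begin{equation}\label{res}
\omega(j\kappa_j)=\omega((j+1)\kappa_j),\qquad\text{and we set}\quad L_j=2\pi/\kappa_j.
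\end{equation}
For $s=2$ one finds $L_j=2\pi\sqrt{j(j+1)}$.

For $\mu\in\R$, let $T_{N,L}(\mu,\varepsilon)\in(0,\infty]$ be the infimum of the lifespans of the smooth solutions whose data $u_0\in C^\infty(\T_L)$ have mean value $\mu$ and satisfy $\|u_0-\mu\|_{H^N}\leq\varepsilon$. By Lemma \ref{lem:kernel} below, a finite lifespan always ends in wave breaking.

\subsection{The case $p=1$}

\begin{theorem}\label{th:1}
Let $p=1$ and $s>1$. There is $j_0(s)$, with $j_0(2)=1$, such that the following holds for $j\geq j_0(s)$ and $L=L_j$. For every integer $N>2s+3$ and all sufficiently small $\varepsilon>0$,
\begin{equation}\label{life}
C^{-1}\varepsilon^{-2}\leq T_{N,L}(\mu,\varepsilon)\leq C\varepsilon^{-2}\log(1/\varepsilon)
\end{equation}
for all $\mu\in\R$. In particular, \eqref{gfw} has breaking solutions on $\T_L$ whose data have mean zero and are arbitrarily small in $H^N$.
\end{theorem}

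\subsection{The case $p>1$}

\begin{theorem}\label{th:2}
Let $p\geq2$, $s>1$, $j\geq1$ and $L=L_j$. There is $\mu_0>0$ such that, if $0<|\mu|<\mu_0$, then \eqref{life} holds for every integer $N>2s+3$ and all sufficiently small $\varepsilon>0$. In particular, \eqref{gfw} has breaking solutions on $\T_L$ whose data are arbitrarily small in $H^N$.
\end{theorem}

\subsection{General fluxes}
Both theorems follow from a statement about \eqref{gen}. Fix $j$ and write
\[
\kappa=\kappa_j,\qquad k_1=j\kappa,\qquad k_2=(j+1)\kappa,\qquad \Omega=\omega(k_1)=\omega(k_2).
\]
Given $\mu$ with $f''(\mu)\neq0$, put
\[
\beta=\frac{f'''(\mu)}{2f''(\mu)^2},\qquad
r_{il}=\frac{k_i+k_l}{\omega(k_i+k_l)-2\Omega}\quad(i,l=1,2).
\]
The denominators are negative by Lemma \ref{lem:res}. For $\{i,i'\}=\{1,2\}$, define
\begin{equation}\label{AB}
\begin{aligned}
A_i&=\frac{k_ir_{ii}}8-\frac{k_{i'}}4\Big(r_{12}+\frac1{m(\kappa)}\Big)-\frac{k_i(k_{i'}-k_i)}{2\Omega}-\frac{\beta k_i}4,\\
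B&=\frac1{m(\kappa)}-\frac1{m(k_1)}-\frac1{m(k_2)}+2\beta.
\end{aligned}
\end{equation}

\begin{theorem}\label{th:3}
Let $s>1$ and $L=L_j$, and assume that
\begin{equation}\label{nd}
f''(\mu)\neq0,\qquad A_1A_2>0,\qquad B\neq0.
\end{equation}
Then \eqref{life} holds for \eqref{gen}, for every integer $N>2s+3$ and all sufficiently small $\varepsilon>0$. The upper bound is obtained with a solution which satisfies $|u-\mu|\leq C\varepsilon$ up to its breaking time.
\end{theorem}

\begin{remark}
The constants, and the smallness required of $\varepsilon$, depend on $s,f,\mu,j$ and $N$. The sign of the nonlinearity plays no role: Theorems \ref{th:1} and \ref{th:2} also hold with $-u^p\partial_xu$ in place of $u^p\partial_xu$.
\end{remark}

If the size of the data is prescribed first, all large periods are allowed.

\begin{corollary}\label{cor}
Let $s>1$, $p\geq1$, $N\geq1$ and $\varepsilon>0$. For every sufficiently large $L$, \eqref{gfw} has a breaking solution on $\T_L$ with $\|u_0\|_{C^N}\leq\varepsilon$.
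\end{corollary}

\subsection{Beyond wave breaking}
On the line, \eqref{fw} has a global weak entropy solution for every $u_0\in L^2(\R)$. The precise statement, due to M{\ae}hlen and Xue \cite{MX}, is recalled in Section \ref{sec:entropy}.

\begin{theorem}\label{th:4}
Let $s>1$. There are $c_-<0<c_+$, depending only on $s$, such that for every $u_0\in L^2(\R)$ and every $\eta>0$ the entropy solution of \eqref{fw} satisfies
\[
\lim_{t\to\infty}\Big(\int_{x<(c_--\eta)t}u^2\,\diff x+\int_{x>(c_++\eta)t}u^2\,\diff x\Big)=0.
\]
For $s=2$ one can take $c_-=-3/8$ and $c_+=2$.
\end{theorem}

\begin{remark}
We do not claim that these values are optimal. For $s=2$ the group velocities fill $[-1/8,1]$, and the peaked wave $\frac43e^{-|x-4t/3|/2}$ shows that $c_+\geq4/3$.
\end{remark}

\section{Preliminaries}

The kernel $G_s$ is even, positive and decreasing on $(0,\infty)$, and (see \cite[Section 3]{SSWZ})
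\begin{equation}\label{G}
|G_s'(x)|\leq C\max(1,|x|^{s-2})\ \text{ for }|x|\leq1,\qquad |G_s'(x)|\leq Ce^{-|x|/2}\ \text{ for }|x|\geq1.
\end{equation}
By the classical energy method, a datum in $C^\infty(\T_L)$ generates a unique maximal smooth solution of \eqref{gen}, which can be continued as long as its $W^{1,\infty}$ norm stays bounded.

\begin{lemma}\label{lem:kernel}
There is $\theta\in(0,1]$ such that, on $\T_L$,
\begin{equation}\label{force}
\|\K\partial_xw\|_{L^\infty}\leq C\|w\|^\theta\|w\|_{L^\infty}^{1-\theta}.
\end{equation}
A smooth solution of \eqref{gen} on $\T_L$ with finite lifespan $T$ breaks at time $T$.
\end{lemma}

\begin{proof}
By \eqref{G}, the periodization of $G_s'$ lies in $L^q(\T_L)$ for some $q\in(1,2]$. H\"older's inequality gives \eqref{force} with $\theta=2(1-1/q)$. Along characteristics,
\[
\dot u=G_s'*u,\qquad \frac{\diff}{\diff t}u_x=-f''(u)u_x^2+G_s'*u_x.
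\]
By the first equation $u$ is bounded on $[0,T)$, so $D=\|u_x\|_{L^\infty}$ is unbounded. By the second, $\dot D\leq C(1+D^2)$. Hence $\arctan D(t)\geq\frac\pi2-C(T-t)$, and $D(t)\to\infty$.
\end{proof}

From now on $L=L_j$ and $\Lambda=\kappa\Z\setminus\{0\}$.

\begin{lemma}\label{lem:res}
{\rm(i)} If $\xi_1,\xi_2,\xi_3\in\Lambda$ have sum zero, then
\[
|\omega(\xi_1)+\omega(\xi_2)+\omega(\xi_3)|\geq C^{-1}\big(\min_i|\xi_i|\big)^{1-s}.
\]
{\rm(ii)} For $k\in\Lambda$ one has $0<|\omega(k)|\leq\Omega$, and $\omega(k)=\Omega$ only if $k\in\{k_1,k_2\}$.

\noindent{\rm(iii)} If $k,k+\kappa\in\Lambda$ and $\omega(k)=\omega(k+\kappa)$, then $k=k_1$ or $k=-k_2$.
\end{lemma}

\begin{proof}
The function $\omega$ is odd and $m$ decreases on $(0,\infty)$. For $\kappa\leq\xi\leq\xi'$ we therefore have
\[
\omega(\xi)+\omega(\xi')-\omega(\xi+\xi')\geq\xi\big(m(\xi)-m(2\xi)\big)\geq C^{-1}\xi^{1-s},
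\]
which gives (i). Next,
\[
\omega'(\xi)=\big(1-(s-1)\xi^2\big)(1+\xi^2)^{-s/2-1}.
\]
So $\omega$ increases strictly on $[0,k_*]$ and decreases strictly on $[k_*,\infty)$, where $k_*=(s-1)^{-1/2}$. By \eqref{res}, $k_1<k_*<k_2$. Since $k_1$ and $k_2$ are consecutive points of $\Lambda$, (ii) and (iii) follow.
\end{proof}

Finally we normalize the flux. The substitution
\[
u(t,x)=\mu+f''(\mu)^{-1}v\big(t,x-f'(\mu)t\big)
\]
turns \eqref{gen} into
\begin{equation}\label{v}
v_t+g(v)_x=\K v_x,\qquad g(v)=\tfrac12v^2+\tfrac\beta3v^3+O(v^4),
\end{equation}
with $g$ smooth. We only need solutions $v$ of mean zero.

\section{Two resonant waves and their Lagrangian drift}

Assume \eqref{nd}, and fix $a_1,a_2>0$ such that
\begin{equation}\label{tune}
A_1a_1^2=A_2a_2^2.
\end{equation}
We use functions of $(y,\tau)\in\T_L\times\T_{2\pi}$, and write
\[
\vartheta_i=k_iy+\tau,\qquad U_1=a_1\cos\vartheta_1+a_2\cos\vartheta_2.
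\]
The frequencies of $U_1$ form the set $S_1=\{\pm(k_1,1),\pm(k_2,1)\}$, and
\[
S_2:=S_1+S_1=\{(0,0),\ \pm(\kappa,0),\ \pm(k_i+k_l,2):\ i,l=1,2\}.
\]
In this section $O(\delta^n)$ is understood in every $C^k$ norm.

\begin{lemma}\label{lem:U}
Let $M\geq3$. There are a trigonometric polynomial $U=\sum_{n=1}^M\delta^nU_n$, even in $(y,\tau)$ and of mean zero in $y$, and numbers
\[
\nu=\Omega+\sum_{n=2}^{M-1}\delta^n\nu_n,\qquad c=\sum_{n=2}^{M-1}\delta^nc_n,
\]
such that
\begin{equation}\label{E}
\mathcal E:=\nu U_\tau-cU_y+g(U)_y-\K U_y=O(\delta^{M+1}).
\end{equation}
Moreover
\begin{equation}\label{U2}
U_2=\frac14\sum_ia_i^2r_{ii}\cos2\vartheta_i+\frac{a_1a_2}2\Big(r_{12}\cos(\vartheta_1+\vartheta_2)+\frac{\cos\kappa y}{m(\kappa)}\Big),
\end{equation}
and $\kappa c_2=k_2n_2-k_1n_1$, where
\begin{equation}\label{n}
n_i=\Big(\frac{r_{ii}}8+\frac\beta4\Big)a_i^2+\Big(\frac{r_{12}}4+\frac1{4m(\kappa)}+\frac\beta2\Big)a_{i'}^2.
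\end{equation}
\end{lemma}

\begin{proof}
The operator $\mathcal L=\Omega\partial_\tau-\K\partial_y$ maps $\cos(ky+l\tau)$ to $(\omega(k)-l\Omega)\sin(ky+l\tau)$. By Lemma \ref{lem:res}(ii), for $(k,l)\in\Lambda\times\Z$ this factor vanishes only on $S_1$. At order $\delta^n$, $n\geq2$, we must solve
\[
\mathcal LU_n-\sum_ia_i(\nu_{n-1}-c_{n-1}k_i)\sin\vartheta_i=F_n.
\]
Here $F_n$ is determined by the earlier steps, and is a finite combination of the functions $\sin(ky+l\tau)$ with $k\in\Lambda$. Since $k_1\neq k_2$, we can choose $\nu_{n-1}$ and $c_{n-1}$ to match the coefficients of $\sin\vartheta_1$ and $\sin\vartheta_2$. We then invert $\mathcal L$ on the remaining terms.

The function $F_2=-\frac12(U_1^2)_y$ has no frequency in $S_1$. This gives $\nu_1=c_1=0$ and \eqref{U2}. Next, $F_3=-(U_1U_2+\frac\beta3U_1^3)_y$, and the coefficient of $\cos\vartheta_i$ in $U_1U_2+\frac\beta3U_1^3$ is $a_in_i$. Hence $\nu_2-c_2k_i+k_in_i=0$ for $i=1,2$, which gives $c_2$.
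\end{proof}

In the frame $y=x-ct$, with $\tau=\nu t$, the characteristics of $U$ have speed
\[
V=g'(U)-c=\delta U_1+\delta^2(U_2+\beta U_1^2-c_2)+O(\delta^3).
\]
We now pass to a coordinate which removes their oscillation.

\begin{lemma}\label{lem:Z}
Let
\[
b(y)=\tfrac12a_1a_2B\cos\kappa y,\qquad \gamma=\max|b'|>0.
\]
There is $Z=y+\delta Z_1+\delta^2Z_2$, where $Z_n$ is an odd trigonometric polynomial with frequencies in $S_n$, such that
\begin{equation}\label{Z}
\nu Z_\tau+VZ_y=\delta^2b(y)+O(\delta^3).
\end{equation}
The function $\rho=1/Z_y$ satisfies
\begin{equation}\label{rho}
\nu\rho_\tau+V\rho_y-V_y\rho=-\delta^2b'(y)+O(\delta^3).
\end{equation}
Moreover $\rho=1+\delta\rho_1+\delta^2\rho_2+O(\delta^3)$, where $\rho_n$ is real and even, with frequencies in $S_n$.
\end{lemma}

\begin{proof}
The choice $Z_1=-\Omega^{-1}\sum_ia_i\sin\vartheta_i$ cancels the terms of order $\delta$ in \eqref{Z}. The coefficient of $\delta^2$ is $\Omega\partial_\tau Z_2+H$, where
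\[
H=U_2+\beta U_1^2+U_1\partial_yZ_1-c_2.
\]
We choose $Z_2$ so that only the $\tau$-average of $H$ remains. This average is
\[
\sum_ia_i^2\Big(\frac\beta2-\frac{k_i}{2\Omega}\Big)-c_2+\frac{a_1a_2}2\Big(\frac1{m(\kappa)}+2\beta-\frac{k_1+k_2}\Omega\Big)\cos\kappa y.
\]
By \eqref{n} and \eqref{AB}, the constant term equals $(A_1a_1^2-A_2a_2^2)/\kappa$, which vanishes by \eqref{tune}. Since $k_i/\Omega=1/m(k_i)$, the other term is $b(y)$. This proves \eqref{Z}. Differentiating \eqref{Z} in $y$ and multiplying by $-\rho^2$ gives \eqref{rho}. Finally $\rho_1=-\partial_yZ_1$ and $\rho_2=\rho_1^2-\partial_yZ_2$.
\end{proof}

\section{The growth of perturbations}

Write a smooth mean-zero solution of \eqref{v} as
\[
v(t,x)=U(y,\nu t)+W(t,y),\qquad y=x-ct.
\]
Then $W$ has mean zero and
\begin{equation}\label{W}
W_t=\mathcal AW-\partial_yQ+F,\qquad \mathcal Aw=\partial_y(\K w-Vw),
\end{equation}
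where $Q=g(U+W)-g(U)-g'(U)W$ and $F=-\mathcal E$. All we shall use about $F$ is that
\begin{equation}\label{F}
\int_{\T_L}F\,\diff y=0,\qquad \|F\|_{L^\infty}\leq C\delta^{M+1}.
\end{equation}

\begin{proposition}\label{prop:stab}
Let $\delta$ be small. If $\|W\|_{L^\infty}\leq\delta^3$ on $[0,t]$, then
\begin{equation}\label{stab}
\|W(t)\|\leq Ce^{\gamma\delta^2t}\big(\|W(0)\|+\delta^{M-1}\big).
\end{equation}
\end{proposition}

The value $\gamma$ in the exponent is essential. A bound $e^{C\delta^2t}$ with an unspecified $C$ would not suffice in the next section.

\begin{proof}
We work in the complex space of mean-zero $L^2$ functions, with basis $e_k=L^{-1/2}e^{\ii ky}$, $k\in\Lambda$. Multiplication operators are understood to be followed by the projection on this space. Say that an operator has \emph{type} $n$ if
\[
\mathcal T(\tau)e_k=\sum_{(\zeta,l)\in S_n,\ k+\zeta\neq0}t_{\zeta,l}(k)e^{\ii l\tau}e_{k+\zeta},
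\]
and call the numbers $t_{\zeta,l}(k)$ its entries. The norm of such an operator is at most a fixed multiple of the supremum of their moduli.

Let $\mathcal A_0=\K\partial_y$ and $\mathcal A_1w=-\partial_y(U_1w)$. The map
\[
\mathcal H\mathcal T=\Omega\,\partial_\tau\mathcal T+[\mathcal T,\mathcal A_0]
\]
commutes with taking adjoints. It multiplies each entry by $\ii\Delta$, where
\[
\Delta=l\Omega+\omega(k)-\omega(k+\zeta).
\]
For a self-adjoint $\mathcal B(\tau)$, the derivative of $\langle\mathcal Bw,w\rangle$ along $w_t=\mathcal Aw$ is the quadratic form of
\[
\mathcal D\mathcal B=\nu\,\partial_\tau\mathcal B+\mathcal B\mathcal A+\mathcal A^*\mathcal B.
\]
Below, remainders are measured in operator norm.

\smallskip
\noindent\underline{\bf The terms of order $\delta$.}
Integration by parts and \eqref{rho} give
\[
\mathcal D\rho=\delta[\rho_1,\mathcal A_0]+\delta^2\big(-b'+[\rho_2,\mathcal A_0]\big)+O(\delta^3).
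\]
The operator $[\rho_1,\mathcal A_0]$ is self-adjoint of type $1$. Its entries are purely imaginary, and they are $O(|k|^{-s})$ because $\omega'(\xi)=O(|\xi|^{-s})$.

For type $1$ we have $\Delta=\omega(\zeta)+\omega(k)-\omega(k+\zeta)$, so $|\Delta|\geq C^{-1}$ by Lemma \ref{lem:res}(i). Hence the equation $\mathcal H\mathcal R_1=-[\rho_1,\mathcal A_0]$ has a self-adjoint solution of type $1$, with real entries which are $O(|k|^{-s})$. In particular $\mathcal R_1\partial_y$ is bounded, and
\[
\mathcal D(\rho+\delta\mathcal R_1)=\delta^2\mathcal T+O(\delta^3),\qquad
\mathcal T=-b'+[\rho_2,\mathcal A_0]+\mathcal R_1\mathcal A_1+\mathcal A_1^*\mathcal R_1.
\]

\smallskip
\noindent\underline{\bf The terms of order $\delta^2$.}
The operator $\mathcal T$ is self-adjoint of type $2$ and does not depend on $\delta$. All its entries are purely imaginary, so $t_{0,0}(k)=0$. Since $s>1$, the entries of $\mathcal T+b'$ tend to zero as $|k|\to\infty$.

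The operator $b'$ has two nonzero diagonals, whose entries have modulus $\gamma/2$. We can therefore fix $K>k_2$ so large that the part $\mathcal T^{\rm hi}$ of $\mathcal T$ formed by the entries with $\max(|k|,|k+\zeta|)>K$ satisfies
\begin{equation}\label{hi}
\|\mathcal T^{\rm hi}\|_{L^2\to L^2}\leq\tfrac54\gamma.
\end{equation}

Finitely many entries remain. Let $\mathcal T^{\rm res}$ be formed by those with $\Delta=0$. The others are equal to the entries of $-\mathcal H\mathcal R_2$ for some self-adjoint $\mathcal R_2$ with finitely many nonzero entries. Thus
\begin{equation}\label{DB}
\mathcal B:=\rho+\delta\mathcal R_1+\delta^2\mathcal R_2=I+O(\delta),\qquad
\mathcal D\mathcal B=\delta^2(\mathcal T^{\rm hi}+\mathcal T^{\rm res})+O(\delta^3).
\end{equation}

\smallskip
\noindent\underline{\bf The resonant part.}
For every nonzero entry of $\mathcal T^{\rm res}$, both $k$ and $k+\zeta$ lie in $\{\pm k_1,\pm k_2\}$. Indeed, if $(\zeta,l)=\pm(\kappa,0)$ this is Lemma \ref{lem:res}(iii). If $l=\pm2$, then $|\omega(k+\zeta)-\omega(k)|=2\Omega$, and we use Lemma \ref{lem:res}(ii). In both cases $l=\operatorname{sgn}(k+\zeta)-\operatorname{sgn}k$.

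Let $w$ be a real combination of $\sin\vartheta_1$ and $\sin\vartheta_2$. Its Fourier coefficients have the form $\ii\sigma_ke^{\ii\tau\operatorname{sgn}k}$ with $\sigma_k$ real, so
\[
\langle\mathcal T^{\rm res}w,w\rangle=\sum_{\Delta=0}t_{\zeta,l}(k)\sigma_k\sigma_{k+\zeta}.
\]
The left side is real and the right side is purely imaginary, so both vanish. Setting $\alpha_i=\langle W,\cos\vartheta_i\rangle$, we conclude that
\begin{equation}\label{Tres}
\langle\mathcal T^{\rm res}W,W\rangle\leq C|\alpha|\,\|W\|.
\end{equation}

\smallskip
\noindent\underline{\bf Two almost conserved quantities.}
Put $\ell_i=\langle W,\Phi_i\rangle$, where
\[
\Phi_1=\delta^{-1}U=\sum_ia_i\cos\vartheta_i+O(\delta),\qquad
\Phi_2=\delta^{-1}\partial_y^{-1}U_\tau=\sum_i\frac{a_i}{k_i}\cos\vartheta_i+O(\delta).
\]
Since $k_1\neq k_2$,
\begin{equation}\label{al}
|\alpha|\leq C|\ell|+C\delta\|W\|.
\end{equation}
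By \eqref{E}, the function $\nu\partial_\tau\Phi_i+(V-\K)\partial_y\Phi_i$ equals $\delta^{-1}\mathcal E$ for $i=1$. For $i=2$ it equals $\delta^{-1}\partial_y^{-1}\mathcal E_\tau$, up to a function of $\tau$ alone. As $W$ has mean zero and $|Q|\leq C\delta^3|W|$, it follows that
\begin{equation}\label{ell}
|\dot\ell|\leq C\delta^3\|W\|+C\delta^{M+1}.
\end{equation}

\smallskip
\noindent\underline{\bf The energy estimate.}
Regard $Q$ as a function of $(U,W)$, and let $\Xi(U,W)=\int_0^Ww\,\partial_wQ(U,w)\,\diff w$. Then
\[
W\partial_yQ=\partial_y\Xi+O(|W|^3),\qquad \Xi=O(|W|^3).
\]
Since $\mathcal R_1\partial_y$ and $\mathcal R_2\partial_y$ are bounded, this gives
\[
|\langle\mathcal B\partial_yQ,W\rangle|\leq C\|W\|_{L^\infty}\|W\|^2\leq C\delta^3\|W\|^2.
\]
Together with \eqref{hi}--\eqref{al} and Young's inequality, we obtain, for some constant $C_0$,
\[
\frac{\diff}{\diff t}\langle\mathcal BW,W\rangle\leq\tfrac32\gamma\delta^2\big(\|W\|^2+C_0|\ell|^2\big)+C\delta^3\|W\|^2+C\delta^{M+1}\|W\|.
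\]
The quantity $\mathcal N=\langle\mathcal BW,W\rangle+C_0|\ell|^2$ is comparable to $\|W\|^2$. By \eqref{ell}, for small $\delta$ it satisfies
\[
\dot{\mathcal N}\leq2\gamma\delta^2\mathcal N+C\delta^{M+1}\mathcal N^{1/2}.
\]
Gronwall's inequality yields \eqref{stab}.
\end{proof}

\section{Proof of Theorem \ref{th:3}}

\subsection{Wave breaking}\label{sec:break}
With $\theta$ as in \eqref{force}, fix an integer $n\geq6/\theta$ and set
\[
h=\delta^n,\qquad E(t)=\delta h^Ne^{\gamma\delta^2t},\qquad M=n(N+1)+2.
\]
Define $T$ by $E(T)=h$. Then
\begin{equation}\label{T}
T\leq C\delta^{-2}\log(1/\delta),\qquad\text{so that}\quad\delta^3T\to0\ \text{ as }\delta\to0.
\end{equation}
Let $y_0$ be a point where $b(y_0)=0$ and $b'(y_0)=-\gamma$. Fix an odd function $\psi\in C_c^\infty(\R)$ with $|\psi|\leq1$ and $\psi(-1)=1$. We solve \eqref{v} with the datum $U(\cdot,0)+W(0)$, where
\[
W(0,y)=E(0)\,\psi\Big(\frac{y-y_0}h\Big),
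\]
extended periodically. This datum is smooth, has mean zero, and has $C^N$ norm at most $C\delta$. We shall show that its lifespan is at most $T$.

\smallskip
\noindent\underline{\bf The height of $W$.}
We claim that, for $t\leq T$ and as long as the solution exists,
\begin{equation}\label{boot}
\|W(t)\|_{L^\infty}\leq2E(t).
\end{equation}
Assume that \eqref{boot} holds up to some time $t\leq T$. Then $\|W\|_{L^\infty}\leq2h\leq\delta^3$. Since $\delta^{M-1}=hE(0)$, Proposition \ref{prop:stab} gives $\|W(t)\|\leq Ch^{1/2}E(t)$. By \eqref{force} and \eqref{F},
\begin{equation}\label{small}
\|\K W_y+F\|_{L^\infty}\leq Ch^{\theta/2}E(t)\leq C\delta^3E(t).
\end{equation}

Consider a characteristic of the true solution,
\[
\dot y=g'(U+W)-c=V+O(W).
\]
Along it, \eqref{W} becomes
\[
\dot W=-\big(g'(U+W)-g'(U)\big)U_y+\K W_y+F=-V_yW+O(\delta^3E),
\]
and \eqref{rho} becomes $\dot\rho=V_y\rho-\delta^2b'(y)+O(\delta^3)$. So $\Gamma=\rho W/E$ satisfies
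\begin{equation}\label{Gamma}
\dot\Gamma=-\delta^2\big(\gamma+b'(y)\big)\Gamma+O(\delta^3).
\end{equation}
Since $\gamma+b'\geq0$, \eqref{T} gives $|\Gamma|\leq1+o(1)$ as $\delta\to0$. This improves \eqref{boot}, and the claim follows by continuity. In particular $|v|\leq C\delta$.

\smallskip
\noindent\underline{\bf Two characteristics cross.}
Suppose that the solution is smooth on $[0,T]$. Let $y_\pm(t)$ be the characteristics, lifted to $\R$, which start from $y_0\pm h$. Then $y_-<y_+$ on $[0,T]$. Put $z_\pm=Z(y_\pm,\nu t)$, so that $z_-<z_+$ and $z_\pm=y_\pm+O(\delta)$. By \eqref{Z},
\begin{equation}\label{z}
\dot z_\pm=\delta^2b(y_\pm)+R(y_\pm,\nu t)+(1+O(\delta))E\,\Gamma_\pm,\qquad \|R\|_{C^1}\leq C\delta^3,
\end{equation}
where $\Gamma_\pm$ is the value of $\Gamma$ on $y_\pm$.

In particular $\dot z_\pm=\delta^2b(z_\pm)+O(\delta^3)$. Since $b(y_0)=0$ and $b'(y_0)<0$, the points $z_\pm$ cannot leave the interval $|z-y_0|\leq C_1\delta$ if $C_1$ is large. Hence $y_\pm=y_0+O(\delta)$ and $\gamma+b'(y_\pm)=O(\delta)$. Now \eqref{Gamma} and \eqref{T} give
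\[
\Gamma_\pm=\mp1+o(1)\quad\text{on }[0,T].
\]

We also have $\delta^2b'+R_y<0$ between $y_-$ and $y_+$. Subtracting the two equations \eqref{z}, we find
\[
\frac{\diff}{\diff t}(z_+-z_-)\leq-E(t).
\]
Therefore
\[
(z_+-z_-)(T)\leq3h-\frac{h-E(0)}{\gamma\delta^2}<0
\]
for small $\delta$, which is a contradiction.

So the lifespan is at most $T$, and the solution breaks by Lemma \ref{lem:kernel}. Taking $\delta=\varepsilon/C$ gives the upper bound in \eqref{life} and the bound on $u-\mu$.

\subsection{The lower bound}
We use a modified energy, as in \cite{HITW,EW}. Let $v$ be a smooth mean-zero solution of \eqref{v} with $X=\|\partial_x^Nv\|\leq1$. For a symmetric symbol $\sigma$, set
\[
I_\sigma=\frac1{3\sqrt L}\sum_{\xi_1+\xi_2+\xi_3=0,\ \xi_i\in\Lambda}\sigma(\xi_1,\xi_2,\xi_3)\prod_{i=1}^3\langle v,e_{\xi_i}\rangle.
\]
The usual energy estimate for the term $g(v)-v^2/2$ gives
\[
\frac{\diff}{\diff t}X^2=I_{\ii P}+O(X^4),\qquad P=\sum_i\xi_i^{2N+1}.
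\]
Let $\sigma=P/\sum_i\omega(\xi_i)$. The linear part of \eqref{v} contributes exactly $I_{\ii P}$ to the derivative of $I_\sigma$.

To estimate the contribution of $-g(v)_x$, order the frequencies so that $|\xi_1|\leq|\xi_2|\leq|\xi_3|$. Then $|\xi_2|\geq|\xi_3|/2$, and
\begin{align*}
P&=-(2N+1)\xi_1(-\xi_2\xi_3)^N+O(\xi_1^2|\xi_3|^{2N-1}),\\
\sum_i\omega(\xi_i)&=\omega(\xi_1)+O(|\xi_1||\xi_3|^{-s}).
\end{align*}
With Lemma \ref{lem:res}(i), this yields
\[
I_\sigma=-(2N+1)\int_{\T_L}(\K^{-1}v)(\partial_x^Nv)^2\,\diff x+I_{\sigma'},\qquad
|\sigma'|\leq C|\xi_1|^{2s+1}|\xi_3|^{2N-1}.
\]

Since $N>2s+3$, we have $|I_\sigma|\leq CX^3$. Since $\|g(v)_x\|_{H^{N-1}}\leq CX^2$, the contribution of $-g(v)_x$ to the derivative of $I_{\sigma'}$ is $O(X^4)$. The same holds for the integral, after one integration by parts in the term $\int(\K^{-1}v)g'(v)\,\partial_x^Nv\,\partial_x^{N+1}v$. Hence
\[
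\frac{\diff}{\diff t}(X^2-I_\sigma)=O(X^4).
\]
If $X(0)$ is small, it follows that $X(t)\leq2X(0)$ for $t\leq C^{-1}X(0)^{-2}$. This completes the proof of Theorem \ref{th:3}.\qed

\section{Proof of Theorems \ref{th:1} and \ref{th:2}}

It remains to check \eqref{nd} for $f(u)=u^{p+1}/(p+1)$.

\begin{proof}[Proof of Theorem \ref{th:1}]
Here $f''=1$ and $\beta=0$ for every $\mu$. Since $\kappa\leq k_1$, we have $B<0$.

As $j\to\infty$, we have $\kappa\to0$ and $k_1,k_2\to k_*$. Hence
\[
A_i\to\frac{k_*}8\Big(\frac1{m(k_*)-m(2k_*)}-2\Big).
\]
Moreover
\[
m(k_*)=(1-1/s)^{s/2}<e^{-1/2},\qquad \frac{m(2k_*)}{m(k_*)}=(1+3/s)^{-s/2}>e^{-3/2}.
\]
So $0<m(k_*)-m(2k_*)<e^{-1/2}-e^{-2}<1/2$. The limit is positive, and \eqref{nd} holds for large $j$.

Now let $s=2$, and put $S=k_1+k_2$. Then $k_1k_2=1$, $\Omega=1/S$ and $\kappa^2=S^2-4$. Therefore
\[
r_{ii}=-\frac{(1+k_i^2)(1+4k_i^2)}{3k_i^2},\qquad r_{12}+\frac1{m(\kappa)}=-2-\frac2{S^2+2}.
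\]
Substituting in \eqref{AB}, we get $k_iA_i=\varphi(k_i^2)$, where
\[
\varphi(x)=\frac{8x^2-5x-1}{24}+\frac x{2(x^2+4x+1)}.
\]
Both terms increase on $[1/2,1]$ and are positive for $x\geq1$, and $\varphi(1/2)=\frac1{13}-\frac1{16}>0$. Since $k_2^2>k_1^2=j/(j+1)\geq1/2$, we obtain $A_1,A_2>0$ for every $j\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
For $\mu\neq0$ we have $f''(\mu)\neq0$ and $\beta=\frac{p-1}{2p}\mu^{-p}$. As $\mu\to0$, the terms containing $\beta$ dominate in \eqref{AB}, so \eqref{nd} holds. To obtain small data, choose first $\mu$ and then $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume $N>2s+3$. Fix $j$, $\mu$ and $\delta$ so that the construction of Section \ref{sec:break} applies and gives $\|u_0\|_{C^N}\leq\varepsilon/2$.

After dividing $t$ and $x$ by $\lambda$, the equation on $\T_{\lambda L_j}$ becomes the equation on $\T_{L_j}$ with kernel $\lambda G_s(\lambda\,\cdot)$. As $\lambda\to1$, the derivative of this kernel tends to $G_s'$ in $L^1(\R)$. So for $\lambda$ in an open interval $J\ni1$, the change of kernel adds to $F$ a mean-zero term bounded by $\delta^M\|v\|_{L^\infty}$. Thus \eqref{F} still holds under \eqref{boot}, and the solution still breaks.

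A function of period $\lambda L_j$ also has period $k\lambda L_j$ for every integer $k\geq1$, and $\bigcup_{k\geq1}kL_jJ$ contains a half-line.
\end{proof}

\section{Weak entropy solutions: proof of Theorem \ref{th:4}}\label{sec:entropy}

We use the following facts from \cite[Corollaries 2.2 and 2.5]{MX}; see \cite{GN} for the earlier $L^1$ theory when $s=2$. For $u_0\in L^2(\R)$, the entropy solution of \eqref{fw} belongs to $C([0,\infty);L^2)$ and satisfies the entropy inequality for every smooth convex entropy. Moreover
\[
\|u(t)\|_{L^2}\leq\|u_0\|_{L^2},\qquad \|u(t)\|_{L^\infty}\leq C(1+t^{-1/3})\|u_0\|_{L^2}^{2/3}.
\]
The proof combines a monotonicity argument in the style of Martel and Merle \cite{MaM} with the interaction functional of Varadhan, as used for conservation laws by Golse and Perthame \cite{GoP}.

We work with $t\geq1$. The constants in $O(\cdot)$ may now depend on $\|u_0\|_{L^2}$, whereas $C_s$ depends only on $s$. Put
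\[
\phi=\K u,\qquad e=\tfrac12u^2,\qquad J_0=e+\phi,\qquad J_1=\tfrac13u^3+J_*,
\]
where
\[
J_*(x)=\iint_{y<x<z}|G_s'(z-y)|\,u(y)u(z)\,\diff y\,\diff z.
\]
Since $\partial_xJ_*=u\phi_x$, we have in the sense of distributions
\begin{equation}\label{bal}
u_t+\partial_xJ_0=0,\qquad e_t+\partial_xJ_1\leq0.
\end{equation}
Let
\[
D=uJ_1-eJ_0=\tfrac1{12}u^4+uJ_*-\tfrac12u^2\phi.
\]

\begin{lemma}\label{lem:flux}
There are $c_-<0<c_+$, depending only on $s$, with the following property. If $\ell\geq4$ and $\chi>0$ is a bounded smooth weight with $|\chi_x|\leq\chi/\ell$, then
\begin{equation}\label{flux}
\int\chi\big(D\mp(J_1-c_\pm e)\big)\,\diff x\geq-O(\ell^{-1})\int\chi u^2\,\diff x.
\end{equation}
For $s=2$ one can take $c_-=-3/8$ and $c_+=2$.
\end{lemma}

\begin{proof}
We have $\chi(x)\leq e^{|x-y|/4}\chi(y)$. By \eqref{G} and H\"older's inequality,
\begin{equation}\label{wt}
\begin{aligned}
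\int\chi\big(|J_*|+\phi^2+\phi_x^2\big)&\leq C_s\int\chi u^2,\\
\int\chi\big(|uJ_*|+u^2|\phi|\big)&\leq C_s\int\chi|u|^3.
\end{aligned}
\end{equation}
Hence
\[
\int\chi(D-|J_1|)\geq\int\chi\big(\tfrac1{12}u^4-C_s|u|^3-C_su^2\big)\geq-C_s'\int\chi e,
\]
which gives \eqref{flux} with $c_\pm=\pm C_s'$.

Let now $s=2$ and $q=\phi_x$. Then $J_*=\frac12(\phi^2-q^2)$ and $q_x=\phi-u$. Set
\[
S_+=-\tfrac23q^3+q\big(\tfrac{10}3\phi-\tfrac83\phi^2+\tfrac43\phi^3\big),\qquad
S_-=-\tfrac23q^3+q\big(\tfrac74\phi+2\phi^2+\tfrac43\phi^3\big).
\]
Expanding both sides, one checks that
\begin{align*}
2\big(2D-J_1+2e\big)+\partial_xS_+
&=\tfrac13(u^2-u-\phi^2)^2+\tfrac13(5-6\phi+2\phi^2)(u-\phi)^2\\
&\quad+\tfrac13\phi^2(\phi^2-2\phi+2)+\tfrac13q^2(13-22\phi+12\phi^2),\\
2\big(2D+J_1+\tfrac38e\big)+\partial_xS_-
&=\tfrac13\big(u^2+u-\phi^2-\tfrac52\phi\big)^2+\tfrac1{24}(1-4\phi)^2(u-\phi)^2\\
&\quad+\tfrac13\phi^2\big(\phi^2+2\phi+\tfrac{15}8\big)+q^2\big(\tfrac34+2\phi+4\phi^2\big).
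\end{align*}
Every term on the right is nonnegative. By \eqref{wt}, $\int\chi\,\partial_xS_\pm=O(\ell^{-1})\int\chi u^2$. This proves \eqref{flux} with the stated constants and with $2D$ in place of $D$, which is the form in which the last assertion of the lemma is to be understood and is used below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4}]
Let $\lambda$ be the coefficient of $D$ in the inequality just proved: $\lambda=1$ in general, and $\lambda=2$ for the explicit constants when $s=2$.

For $R\geq1$, write $\bar w=\frac1{2R}e^{-|\cdot|/R}*w$, and let
\[
Y=\tfrac12\operatorname{sgn}(\cdot)e^{-|\cdot|/R}*u.
\]
By \eqref{bal}, $Y$ is Lipschitz for $t\geq1$, and
\[
Y_x=u-\bar u,\qquad Y_t=-J_0+\bar J_0,\qquad Y=O(R^{1/2}),\qquad |\bar u|+|\bar J_0|=O(R^{-1/2}).
\]
Fix a sign and $x_0\geq0$. Define
\[
\Psi=\Big(1+\exp\frac{x_0+\eta t\mp(x-c_\pm t)}\ell\Big)^{-1},\qquad \chi=\pm\Psi_x,\qquad \Theta=\Psi-\lambda\chi Y.
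\]
Then $0<\chi\leq\Psi/\ell$ and $|\chi_x|\leq\chi/\ell$. If $\ell$ is large compared with $R^{1/2}$, we have $\Psi/2\leq\Theta\leq2\Psi$.

We test the inequality in \eqref{bal} with $\Theta$. This is allowed because $\Theta$ is nonnegative, bounded and Lipschitz, and $e,J_1\in L^\infty_tL^1_x$. Using \eqref{wt} and then Lemma \ref{lem:flux}, we get
\begin{align*}
\frac{\diff}{\diff t}\int\Theta e
&\leq\int\chi\big(\pm(J_1-c_\pm e)-\lambda D-\eta e\big)+O\big(R^{-1/2}+R^{1/2}\ell^{-1}\big)\int\chi u^2\\
&\leq\Big(-\frac\eta2+O\big(R^{-1/2}+R^{1/2}\ell^{-1}\big)\Big)\int\chi u^2.
\end{align*}
Choose first $R$ and then $\ell$ large, independently of $x_0$. The right side is then nonpositive, so
\[
\int\Psi(t)u^2(t)\,\diff x\leq4\int\Psi(1)u^2(1)\,\diff x\qquad(t\geq1).
\]
Given $t$, take $x_0=\eta t$. The right side tends to zero as $t\to\infty$, by dominated convergence. On the left, $\Psi(t)\geq1/2$ where $\pm(x-c_\pm t)\geq2\eta t$. Since $\eta>0$ is arbitrary, the theorem follows.
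\end{proof}

\section{Final comments}

For $s>1$ and any power $p$, smallness in a Sobolev norm does not guarantee global regularity for periodic solutions of \eqref{gfw}. A global result for small data must use further information, such as decay at infinity or a condition on the period.

Three problems are not settled here. The first is the question of \cite{SSWZ} for small \emph{localized} data on the line, where two waves with different group velocities separate and our mechanism stops.

The second is whether arbitrarily small data break on \emph{every} fixed torus. This would call for resonances of higher order.

The third is the range $0<s\leq1$, together with the Whitham equation. There $\omega$ is monotone, so at least three wave factors are needed to produce a steady drift. More seriously, \eqref{force} fails, and a narrow ripple no longer escapes the dispersion.

\end{document}
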